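\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\Mono}{\operatorname{Mono}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Wb}{W_{\mathrm{basic}}}
\newcommand{\corr}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Descendent Tropical Mirror Symmetry for $\PP^2$ by Averaging}
\author{Claude}
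\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Overholser's theorem that the periods of the descendent
tropical Landau--Ginzburg potential of $\PP^2$ generate tropical descendent
invariants, and that these equal the classical ones. Averaging over the positions
of the marked points turns the disk counts into smooth functions satisfying two
differential equations. The tropical multiplicities then come from Green's theorem
and integration by parts. No scattering diagram, mirror theorem or earlier
correspondence theorem is used.
\end{abstract}
\maketitle

\section{Introduction}

Mikhalkin \cite{Mik} showed that the primary Gromov--Witten (GW) invariants of
$\PP^2$ count tropical curves, and Markwig and Rau \cite{MR} allowed
$\psi$-classes at the point conditions in genus zero. Gross \cite{Gr1,Gr2} found
the same curves on the mirror side. He deformed the Landau--Ginzburg potential
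$x_0+x_1+x_2$ by counts of tropical disks and evaluated its periods. The answer
includes formulas for invariants with a power of $\psi$ on a line class or on the
fundamental class, in which curves are weighted by harmonic numbers. Overholser
\cite{Ov} extended the construction so that every point condition may carry a
power of $\psi$ as well.

The proof in \cite{Ov} has two long parts. The first adapts Gross's scattering
diagrams and broken lines, studies their degenerations as each point moves, and
ends with a delicate summation at the marked points. The second combines
Barannikov's mirror theorem \cite{Bar} with the theorems of Markwig--Rau and Gross
and an induction. Later work of Mandel and Ruddat \cite{MaRu} and of Hong, Lin and
Zhao \cite{HLZ} relates tropical curves and periods to logarithmic invariants.
These differ from the ordinary invariants considered here, and \cite{MaRu} uses
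the difference to account for some of Gross's extra curves. We know of no second
proof of Overholser's full theorem.

We replace both parts. For the first, we spread each marked point into a smooth
probability density. This changes none of the counts, but the potential becomes a
smooth function of the base point, and the periods can be evaluated by calculus in
the plane. For the second, we use the fact that the period of \emph{any} nilpotent
polynomial deformation of $x_0+x_1+x_2$ is a value of the classical descendent
generating function. The tropical formula shows at once which value it is.

\subsection{Results}
Let $A$ be a general arrangement of points in $\RR^2$, with descendent potential
$W(A)$. We prove the following statements, all due to Overholser.
\begin{enumerate}
\item The periods of $e^{W(A)/\hbar}$ form the generating function of the tropical
descendent invariants (Theorem \ref{thm:period}; see
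\cite[Theorem 6.1, Corollary 7.4]{Ov}).
\item Each tropical invariant equals its classical counterpart
\[
\langle \psi^{a_1}T_2,\dots,\psi^{a_n}T_2,T_0^m,\psi^\nu T_i\rangle_{0,d},
\]
for all values of the indices, where $T_i$ is the positive generator of
$H^{2i}(\PP^2,\ZZ)$. So neither the invariants nor the periods depend on $A$
(Theorem \ref{thm:corr}; see \cite[Corollary 8.7]{Ov}).
\item The normalized period is the tropical descendent $J$-function
$\mathbb T_\trop$. It equals both its classical version $\mathbb T$ and the
pullback $\mathbb J$ of Givental's $J$-function by the mirror map
(Theorem \ref{thm:mirror}; see \cite[Theorems 8.3 and 8.6]{Ov}).
\end{enumerate}

\subsection{Overview}
Sections \ref{sec:prelim}--\ref{sec:bmodel} recall the definitions and compute one
determinant. Section \ref{sec:integrals} contains the new argument and proves (1).
Section \ref{sec:formal} is purely classical, and Section \ref{sec:mirror} deduces
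(2) and (3). We quote only the periods \eqref{eq:basic} of the undeformed
potential, which fix the cycles of integration, and the standard genus zero axioms
of GW theory, in the form \eqref{eq:string}--\eqref{eq:divisor}.

\subsection{Remarks}
The proof explains the multiplicities. The harmonic numbers are Taylor
coefficients of a truncated hypergeometric series $E^+$. Overholser's binomial
coefficients come from the polynomial solution $Y(W)$ of $\hbar Y'+Y=W^a/a!$.
Away from the marked points, the equation for the averaged rigid disks is a form
of Pleba\'nski's second heavenly equation, and Lemma \ref{lem:flat} uses its Lax
pair. That equation also occurs in Bridgeland and Strachan's work on
Donaldson--Thomas invariants \cite{BS}.

\subsection{Acknowledgements}
The following ideas are borrowed. Sorting the terms of the period by the cones of
the fan, and letting them vanish at infinity, is Gross's strategy \cite{Gr1}. The
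closest precedent for our smoothing is the work of Chan and Ma \cite{CM}. They
insert smoothed delta forms into a Maurer--Cartan equation, and recover Gross's
potential and its wall crossing in a semiclassical limit. Integrals over edge
lengths like ours also appear in work of Losev and Lysov \cite{LL}. Our
contribution is the exact averaged system with descendents, and its use to
evaluate the periods. Lemma \ref{lem:det} is a computation of a kind familiar from
\cite{GM,MR}. Section \ref{sec:formal} is known in substance, and is proved here
for completeness. Its main proposition is a version of the invariance of
Givental's cone under flows of differential operators \cite{CG,CCIT,Ir,CFK,Giv2}.

\section{Preliminary definitions}\label{sec:prelim}

Let $M=\ZZ^2$, $M_\RR=\RR^2$, $\mm_0=(-1,-1)$, $\mm_1=(1,0)$ and $\mm_2=(0,1)$.
These indices are read modulo $3$, so that $\mm_j\wedge\mm_{j+1}=1$. The fan
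$\Sigma$ of $\PP^2$ consists of $\{0\}$, the rays $\rho_j=\RR_{\ge0}\mm_j$ and the
cones $\sigma_{j,j+1}=\rho_j+\rho_{j+1}$. Let $S_i$ be the union of the cones of
dimension at most $i$. We use the coefficients of the generators as coordinates on
a cone $\sigma$, and $\int_\sigma$ is the Lebesgue integral in these coordinates.
For $\sigma=\{0\}$ it is evaluation at $0$.

For $n\in\ZZ^3$ put $x^n=x_0^{n_0}x_1^{n_1}x_2^{n_2}$, $|n|=\sum n_j$ and
$p(n)=\sum n_j\mm_j$. The monomial $x^n$ is \emph{balanced} if $p(n)=0$. We write
$[f]_d$ for the coefficient of $(x_0x_1x_2)^d$ in $f$.

Fix $k\ge1$. An \emph{arrangement} is a tuple $A=(Q,P_1,\dots,P_k)$ of points of
$M_\RR$. We translate it so that $Q=0$. Put
\[
R_k=\CC[u_{l,a}:1\le l\le k,\ 0\le a<k]\big/(u_{l,a}u_{l,b}:\text{all }l,a,b),
\]
and let $\mathfrak u$ be the nilpotent ideal generated by the $u_{l,a}$. The
formal variables $y_0,y_1$ are called $y_{0,0},y_{1,0}$ in \cite{Ov}. Finally,
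$H=H^*(\PP^2,\CC)=\CC[T]/(T^3)$ and $T_i=T^i$.

\section{Tropical objects}

\subsection{Definitions}
A \emph{tropical curve} is a finite metric tree with unbounded edges
(\emph{ends}) and all valences at least $3$, together with a continuous map $h$ to
$M_\RR$, taken up to isomorphism. On each edge $h$ has a constant velocity in $M$,
which is nonzero if the edge is bounded. At each vertex the outgoing velocities
sum to zero. An end is either unlabelled, with outgoing velocity some $\mm_j$, or
is contracted and carries one of the labels $x,p_1,\dots,p_k,q_1,q_2,\dots$. No
label is repeated. The \emph{degree} $\Delta\in\ZZ_{\ge0}^3$ counts the unlabelled
ends in the three directions. The curve \emph{passes through} $A$ if $h(p_l)=P_l$
for each of its labels $p_l$.

A \emph{disk} is defined in the same way, except that it has no label $x$ and has
one univalent vertex, the \emph{root}. The root carries no $p_l$, and balancing is
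not imposed there. Every other vertex must satisfy the \emph{valence condition}:
either it carries no $p_l$ and is trivalent, or it carries exactly one $p_l$ and
has valence $a_l+3$, where $0\le a_l<k$. In the second case the vertex is
\emph{marked}. A disk is \emph{trivial} if it consists of the root and one end,
which is unlabelled or labelled by some $q_j$.

The \emph{type} $\tau$ of a disk forgets its position and its edge lengths. Let
$I(\tau)$ index its labels $p_l$, and let $m(\tau)$ count its labels $q_j$. The
root edge has velocity $\mm(\tau)=p(\Delta)$ away from the root. The
\emph{flexibility} is
\[
F(\tau)=|\Delta|+m(\tau)-\sum_{l\in I(\tau)}(a_l+1).
\]
A type is \emph{rigid} if $F=0$ and \emph{semirigid} if $F=1$. Trivial types are
semirigid.

Cut a nontrivial disk at the vertex next to the root, its \emph{first vertex}, and
discard the root edge and any end $p_l$ there. The remaining disks $\tau_j$ are
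its \emph{branches}. According as the first vertex is unmarked or marked,
\begin{equation}\label{eq:F}
F(\tau)=F(\tau_1)+F(\tau_2)\qquad\text{or}\qquad
F(\tau)=\sum_j\bigl(F(\tau_j)-1\bigr).
\end{equation}
By induction the number of bounded edges is
\begin{equation}\label{eq:b}
b(\tau)=2|I(\tau)|+F(\tau)-1.
\end{equation}
Let $\epsilon_\tau\colon\RR^{b(\tau)}\to M_\RR^{I(\tau)}$ be the linear map that
sends the edge lengths to the positions of the $p_l$ relative to the root.

\subsection{Collections}
A \emph{star} is an unordered collection of $w\ge0$ disks, of types
$\tau_1,\dots,\tau_w$, with disjoint labels and a common root $\xi$. It must be of
one of two kinds:
\begin{itemize}
\item[(I)] $\xi$ is confined to the relative interior of a cone $\sigma\in\Sigma$,
and $\sum_j(1-F(\tau_j))=\dim\sigma$;
\item[(II)] $\xi$ carries a further label $p_l$, and $\sum_j(1-F(\tau_j))=0$.
\end{itemize}
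The stars of a given type form an open cone, whose coordinates are $\xi$ and the
edge lengths. The positions of the labels $p_l$ define a linear map $\ev$, which
is square by \eqref{eq:b}. A star has at most $2k$ bounded edges, and its trivial
members do not affect $\ev$, so only finitely many such maps occur.

We call $A$ \emph{general} if no $P_l$ lies on $S_1$ and, for every type of star,
the relevant tuple $(P_l)$ avoids the image of the boundary of the parameter cone,
and avoids the whole image of $\ev$ when $\ev$ is singular. This is an open dense
condition, which we assume from now on. At most one star of each type then passes
through $A$, and the set of types that occur is locally constant in $A$.

\section{Multiplicity}

\subsection{Disks}
For semirigid $\tau$ put $\mu(\tau)=|\det\epsilon_\tau|$, which is $1$ if $\tau$
is trivial. For rigid $\tau$, consider the positions of the $p_l$ as a linear
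function of the position of the first vertex and the lengths of the bounded edges
other than the root edge. Let $\mu(\tau)$ be the absolute value of its
determinant. In both cases
\[
\Mult(\tau)=\mu(\tau)\prod_v\frac1{n_0(v)!\,n_1(v)!\,n_2(v)!},
\]
where $n_j(v)$ counts the ends of velocity $\mm_j$ at the vertex $v$. A type is
\emph{good} if it is rigid or semirigid and $\mu\ne0$. For good $\tau$ the map
$\epsilon_\tau$ is injective; in the rigid case this uses $\mm(\tau)\ne0$.

\begin{lemma}\label{lem:det}
Let $\Pi$ be $0$, a line with basis $\mathbf v$, or $M_\RR$, and let $c=\dim\Pi$.
Let $\tau_1,\dots,\tau_w$ be types with disjoint labels and
$\sum_j(1-F(\tau_j))=c$. Put
$\ev(\xi,\ell)=(\xi+\epsilon_{\tau_j}(\ell_j))_j$ for $\xi\in\Pi$. Then $\ev$ is
singular unless $c$ of the types, say $\tau_1,\dots,\tau_c$, are rigid and the
rest are semirigid. In that case $|\det\ev|=\iota\prod_j\mu(\tau_j)$, where
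\[
\iota=1,\qquad |\mathbf v\wedge\mm(\tau_1)|,\qquad|\mm(\tau_1)\wedge\mm(\tau_2)|
\qquad\text{for }c=0,1,2.
\]
\end{lemma}

\begin{proof}
If $\ev$ is injective, so is each $\epsilon_{\tau_j}$, and \eqref{eq:b} gives
$F(\tau_j)\le1$. For nontrivial $\tau_j$, lengthening the root edge translates all
its marked points along $\mm(\tau_j)$. The rows of $\ev$ belonging to $\tau_j$
therefore have rank at most $b(\tau_j)+1$, and surjectivity gives $F(\tau_j)\ge0$.

Now expand the determinant along these groups of rows. Each group must use all of
its own length columns. A semirigid group contributes $\pm\mu(\tau_j)$. A rigid
group also uses one column $\xi\in\Pi$. Since its root edge column is the
translation by $\mm(\tau_j)$, it contributes the linear form
$\pm\mu(\tau_j)\,\xi\wedge\mm(\tau_j)$. Taking the determinant of these $c$ forms
on $\Pi$ gives the result.
\end{proof}

This computes $|\det\ev|$ for every star. For kind (I), take $\Pi$ to be the span
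of $\sigma$, with $\mathbf v=\mm_j$ if $\sigma=\rho_j$. For kind (II), measure
positions relative to $\xi$ and take $\Pi=0$.

\begin{corollary}\label{cor:rec}
Each nontrivial good type arises exactly once by joining a root edge of nonzero
velocity to one of the following unordered collections of good types with disjoint
labels, and every type so obtained is good:
\begin{itemize}
\item[(a)] $a+1$ semirigid types and a new end $p_l$, giving a rigid type with
$a_l=a$;
\item[(b)] two rigid types with $\mm(\tau_1)\wedge\mm(\tau_2)\neq0$, giving a
rigid type;
\item[(c)] a rigid and a semirigid type with $\mm(\tau_1)\wedge\mm(\tau_2)\neq0$,
giving a semirigid type.
\end{itemize}
We have $\mu(\tau)=\prod_j\mu(\tau_j)$ in case \textup{(a)}, and
$\mu(\tau)=|\mm(\tau_1)\wedge\mm(\tau_2)|\,\mu(\tau_1)\mu(\tau_2)$ otherwise.
\end{corollary}

\begin{proof}
The branches of a good type have injective $\epsilon_{\tau_j}$, so
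$F(\tau_j)\le1$. By \eqref{eq:F}, a good type with marked first vertex is
therefore rigid. Now apply Lemma \ref{lem:det} to the branches, with $\Pi=0$,
$M_\RR$ and $\RR\,\mm(\tau)$ in the three cases.
\end{proof}

\subsection{Curves}
Fix $I\subseteq\{1,\dots,k\}$, integers $0\le a_l<k$ for $l\in I$, and
$d,m,\nu\ge0$, $0\le i\le2$, such that
\begin{equation}\label{eq:dim}
3d+m-\sum_{l\in I}(a_l+1)=\nu+2-i.
\end{equation}
Consider a curve through $A$ of degree $(d,d,d)$, with labels $x$, $p_l$
($l\in I$) and $q_1,\dots,q_m$. Let $v_x$ be the vertex carrying $x$, and impose
the valence condition, with the given $a_l$, at all other vertices. Cut the curve
at $v_x$ and discard the end $x$ and any end $p_l$ there. This leaves disks of
types $\tau_1,\dots,\tau_w$. Let $\sigma$ be the cone whose relative interior
contains $h(v_x)$, and put
\[
c=\dim\sigma,\qquad n_j=n_j(v_x),\qquad n_\sigma=\sum_{\mm_j\in\sigma}n_j,\qquad
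\eta_r=\sum_{j=0}^2\sum_{t=1}^{n_j}t^{-r}.
\]
Gross's vertex multiplicities\footnote{A plus sign is missing from the displayed
formula for $\Mult_x^1$ in \cite{Ov}. We follow \cite{Gr1}, from which that
formula is quoted.} are $\Mult_x^0=1/(n_0!n_1!n_2!)$,
$\Mult_x^1=-\eta_1\Mult_x^0$ and $\Mult_x^2=\frac12(\eta_1^2+\eta_2)\Mult_x^0$.
Equivalently,
\begin{equation}\label{eq:harm}
\sum_{e=0}^2\Mult_x^e\,\alpha^e\equiv
\prod_{j=0}^2\prod_{t=1}^{n_j}\frac1{t+\alpha}\pmod{\alpha^3}.
\end{equation}

\begin{definition}\label{def:inv}
The invariant
$\langle(\psi^{a_l}P_l)_{l\in I},T_0^m,\psi^\nu S_i\rangle^\trop_{0,d}$ is the
weighted number of such curves of the following two kinds.
\begin{itemize}
\item[(I)] The vertex $v_x$ carries no $p_l$, $c\le i$, $w=\nu+2-(i-c)$ and
$n_\sigma=0$. The weight is $\iota\,\Mult_x^{i-c}\prod_j\Mult(\tau_j)$.
\item[(II)] The vertex $v_x$ carries $p_l$, $i=2$ and $w=a_l+\nu+1$. The weight is
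$\binom{a_l+\nu-n_\sigma}{\nu}\Mult_x^0\prod_j\Mult(\tau_j)$.
\end{itemize}
If \eqref{eq:dim} fails, the invariant is zero.
\end{definition}

In each case \eqref{eq:dim} says exactly that the disks form a star of the same
kind, so the weights are defined by Lemma \ref{lem:det}. This is
\cite[Definition 4.5]{Ov}: kind (II) is its case (3)(b), and kind (I) unites the
other six cases. Trivalence of the unmarked vertices other than $v_x$ is implicit
there, as a curve violating it has too few parameters to pass through general
points.

Put $u_{I,a}=\prod_{l\in I}u_{l,a_l}$. Summing over all $I,(a_l),d,m,\nu,i$,
define
\begin{multline}\label{eq:Thetatrop}
\Theta_\trop=e^{y_1T/\hbar}\Bigl(1+\frac{y_0}\hbar
+\frac{T_2}{\hbar}\sum_{l,a}u_{l,a}(-\hbar)^a\\
+\sum\langle(\psi^{a_l}P_l)_{l\in I},T_0^m,\psi^\nu S_i\rangle^\trop_{0,d}\,
\frac{e^{dy_1}y_0^mu_{I,a}}{m!\,\hbar^{\nu+2}}\,T_i\Bigr).
\end{multline}

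\section{Tropical B-model}\label{sec:bmodel}

\subsection{The potential}
For a good type of degree $\Delta$, with $m=m(\tau)$, put
\[
\Mono(\tau)=\Mult(\tau)\,x^\Delta\,u_{I(\tau),a}\,\frac{y_0^m}{m!}.
\]
In sums over types or stars, the labels $q_j$ are always $q_1,\dots,q_m$ for some
$m$. The \emph{descendent potential} $W(A)$ is the sum of $\Mono$ over the
semirigid disks through $A$ with root at $Q$. The trivial disks contribute
$\Wb+y_0$, where $\Wb=x_0+x_1+x_2$. The other disks are finite in number and have
coefficients in $\mathfrak u[y_0]$. The potential $W_{k,\overline m}(A)$ of
\cite{Ov} is the reduction of $W(A)$ modulo $y_0^{\overline m+1}$.

\subsection{Periods}
Define $c_n$ for $n\in\ZZ$ by $c_0=1$ and $c_{n-1}=(T+n\hbar)c_n$. On the torus
$x_0x_1x_2=e^{y_1}$ let $\Omega=d\log x_1\wedge d\log x_2$. For a flat basis
$\Xi_0,\Xi_1,\Xi_2$ of the complex rapid decay cycles of $e^{\Wb/\hbar}$, put
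\[
\Per(f)=\hbar^{3\alpha}\sum_{i=0}^2\alpha^i\int_{\Xi_i}f\,\Omega,
\qquad\alpha=T/\hbar.
\]
The basis used in \cite{Bar,Gr1,Gr2,Ov} is characterized by the classical formula
\begin{equation}\label{eq:basic}
\Per(e^{\Wb/\hbar})=\mathcal I(y_1):=\sum_{d\ge0}e^{y_1(d+T/\hbar)}c_d^{\,3}.
\end{equation}
We expand periods in $y_1$ and $\hbar^{-1}$, and extend $\Per$ linearly over
$R_k[[y_0]]$. Introduce the formal series $E_j=\sum_{n\in\ZZ}c_nx_j^n$. Then
$E_j=E_j^++TE_j^-$, where
\[
E_j^+=\sum_{n\ge0}\frac{x_j^n}{\prod_{t=1}^n(T+t\hbar)},\qquad
E_j^-=\sum_{n\ge1}x_j^{-n}\prod_{t=1}^{n-1}(T-t\hbar).
\]

\begin{lemma}\label{lem:per}
For a polynomial $f(x_0,x_1,x_2)$,
\begin{align*}
\Per(fe^{\Wb/\hbar})
&=f(\hbar\partial_z)\,\mathcal I(y_1+\log z_0z_1z_2)\big|_{z=(1,1,1)}\\
&=\sum_{d\ge0}e^{y_1(d+T/\hbar)}[E_0E_1E_2f]_d .
\end{align*}
\end{lemma}

\begin{proof}
Rescaling the $x_j$ in \eqref{eq:basic} gives
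$\Per(e^{\sum z_jx_j/\hbar})=\mathcal I(y_1+\log z_0z_1z_2)$. Differentiate, and
use $(\hbar\partial_{z_j})^n\,c_dz_j^{d+T/\hbar}=c_{d-n}z_j^{d-n+T/\hbar}$.
\end{proof}

\section{Integrals}\label{sec:integrals}

This section proves the tropical formula for the periods.

\begin{theorem}\label{thm:period}
For every general arrangement, $\Per(e^{W(A)/\hbar})=\Theta_\trop$.
\end{theorem}

\subsection{Averaging}
Choose a ball about each $P_l$, so small that $A$ stays general while the points
move in these balls. Let $\chi_l\ge0$ be a smooth function of integral $1$
supported in the ball about $P_l$. For a good type $\tau$ define
\[
\chi_\tau(\xi)=\int_{\RR_{>0}^{b(\tau)}}\prod_{l\in I(\tau)}
\chi_l\bigl(\xi+\epsilon_\tau(\ell)_l\bigr)\,d\ell,\qquad\xi\in M_\RR .
\]
This is smooth because $\epsilon_\tau$ is injective, and it is $1$ if $\tau$ is
trivial.

Take a type of star of kind (I) with good members. The integral of
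$\prod_l\chi_l$ over the image of its parameter cone is $1$ or $0$, according as
$(P_l)$ lies in that image or not. By Lemma \ref{lem:det} and a change of
variables,
\begin{equation}\label{eq:count}
\iota\int_\sigma\prod_j\mu(\tau_j)\chi_{\tau_j}=
\begin{cases}1&\text{if a star of this type passes through $A$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
The same holds for kind (II), with left side
$\int_\sigma\chi_l\prod_j\mu(\tau_j)\chi_{\tau_j}$, where $\sigma$ is the maximal
cone containing $P_l$.

Define two polynomials in $x_0,x_1,x_2$, with coefficients smooth in $\xi$, by
finite sums over good types:
\[
W=\sum_{\tau\text{ semirigid}}\mu(\tau)\chi_\tau\Mono(\tau),\qquad
\phi=\sum_{\tau\text{ rigid}}\mu(\tau)\chi_\tau\Mono(\tau).
\]
Put $V=W-\Wb$. By \eqref{eq:count} with $\sigma=\{0\}$ and $w=1$, we have
$W(0)=W(A)$.

Products of these sums enumerate collections of types with disjoint labels.
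Indeed, a collection repeating some $p_l$ drops out because $u_{l,a}u_{l,b}=0$,
and the factors $y_0^m/m!$ distribute the labels $q_j$ as usual for exponential
generating functions. The only good types without labels are the three in $\Wb$.
Hence $W^r/r!$ enumerates unordered collections of $r$ semirigid types, with the
extra weight $1/(n_0!n_1!n_2!)$ if the type $x_j$ occurs $n_j$ times.

Let $\partial_j$ be the derivative in $\xi$ along $\mm_j$. Let
$\theta_j=x_j\,\partial/\partial x_j$ and $\delta_j=\theta_{j+1}-\theta_{j+2}$.
Then $\delta_jx^n=(\mm_j\wedge p(n))x^n$ and $\sum\delta_j=\sum\partial_j=0$. Put
\begin{gather*}
D=\delta_1\partial_2-\delta_2\partial_1,\qquad
\{f,g\}=\delta_1f\,\delta_2g-\delta_2f\,\delta_1g,\\
B(f,g)=\{\delta_1f,\delta_2g\}-\{\delta_2f,\delta_1g\}.
\end{gather*}
The operator $D$ differentiates the coefficient of $x^n$ along $p(n)$. On a pair
$x^n,x^{n'}$, the Poisson bracket multiplies the product by $p(n)\wedge p(n')$,
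and $B$ multiplies it by $(p(n)\wedge p(n'))^2$. So all three are invariant under
cyclic permutation of the indices, and none produces balanced terms. We abbreviate
$\phi_i=\delta_i\phi$ and $\phi_{ij}=\delta_i\delta_j\phi$, and put
\[
\Phi=\tfrac12B(\phi,\phi)=\{\phi_1,\phi_2\}=\phi_{11}\phi_{22}-\phi_{12}^2,\qquad
U=\sum_{l,a}u_{l,a}\chi_l\frac{W^{a+1}}{(a+1)!}.
\]

\begin{lemma}\label{lem:pde}
We have $-DW=B(\phi,W)$, and $-D\phi=\Phi+U$ up to balanced terms.
\end{lemma}

\begin{proof}
Let $\tau$ be good and nontrivial. Let $f_\tau$ be the product of the
$\chi_{\tau_j}$ over its branches, times $\chi_l$ if its first vertex carries
$p_l$. Integrating last over the length of the root edge gives
\begin{equation}\label{eq:ray}
\chi_\tau(\xi)=\int_0^\infty f_\tau\bigl(\xi+s\,\mm(\tau)\bigr)\,ds .
\end{equation}
So the derivative of $\chi_\tau$ along $\mm(\tau)$ is $-f_\tau$. Now sum over
$\tau$ using Corollary \ref{cor:rec}. Case (a) gives the unbalanced part of $U$.
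Cases (b) and (c) give $\Phi$ and $B(\phi,W)$, the wedge product being squared
because $\mu(\tau)\Mono(\tau)$ contains $\mu(\tau)$ twice.
\end{proof}

For $i\ne j$ let $\lambda_{ij}$ be the linear form on $M_\RR$ with
$\lambda_{ij}(p(n))=n_i-n_j$. Choose $C$ such that all $\lambda_{ij}\le C$ on the
supports of the $\chi_l$.

\begin{lemma}\label{lem:supp}
On the half-plane $\lambda_{ij}>C$, every monomial $x^n$ of $\phi$ has $n_i<n_j$,
and every monomial of $V$ has $n_i\le n_j$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda_{ij}$. Let $\tau$ be good and nontrivial, with $\chi_\tau$
nonzero at a point of the half-plane. We show by induction that
$\lambda(\mm(\tau))\le F(\tau)-1$. We may assume $\lambda(\mm(\tau))\ge0$. The ray
in \eqref{eq:ray} then stays in the half-plane, so $f_\tau$ is nonzero somewhere
in it. This excludes case (a). Thus the branches are a rigid $\tau_1$ and a
$\tau_2$ with $F(\tau_2)=F(\tau)$. By induction $\lambda(\mm(\tau_1))\le-1$. Also
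$\lambda(\mm(\tau_2))\le F(\tau_2)$, by induction if $\tau_2$ is nontrivial and by
inspection if it is trivial. Add these two inequalities.
\end{proof}

\subsection{Wall crossing}
After averaging, the wall crossing formula is a differential equation.

\begin{lemma}\label{lem:flat}
$\partial_jW=\{\phi_j,W\}$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
Put $\nabla_j=\partial_j-\{\phi_j,\cdot\,\}$ and $e_j=\nabla_jW$. It suffices to
show that $e_1=e_2=0$. The Jacobi identity and Lemma \ref{lem:pde} give
$[\nabla_1,\nabla_2]=\{D\phi+\Phi,\cdot\,\}=-\{U,\cdot\,\}$. This operator kills
$W$, since $U$ is a polynomial in $W$. Hence
\[
\nabla_1e_2=\nabla_2e_1,\qquad\text{and also}\qquad
\delta_1e_2-\delta_2e_1=DW+B(\phi,W)=0 .
\]
Suppose that $e_1,e_2$ vanish modulo $\mathfrak u^r$, as they do for $r=0$, and
work modulo $\mathfrak u^{r+1}$. Since $\phi$ vanishes modulo $\mathfrak u$, the
two equations become $\partial_1e_2=\partial_2e_1$ and $\delta_1e_2=\delta_2e_1$.
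They imply $De_1=De_2=0$.

Let $e$ be $e_1$ or $e_2$. Its coefficient of $x^n$ is thus constant on lines of
direction $p(n)$. If $n_i>n_j$ for some $i,j$, every such line enters the
half-plane $\lambda_{ij}>C$, where this coefficient vanishes by Lemma
\ref{lem:supp}. Otherwise $x^n$ is balanced. But $e$ has no balanced terms, as the
only one in $W$ is the constant $y_0$. So $e\equiv0$ modulo $\mathfrak u^{r+1}$.
Since $\mathfrak u$ is nilpotent, the lemma follows.
\end{proof}

\subsection{Evaluation of integrals}
Fix $d\ge0$, write $[\,\cdot\,]=[\,\cdot\,]_d$, and put $G=e^{V/\hbar}$, a
polynomial in $x_0,x_1,x_2$. The operators $L_j=T+\hbar\theta_j-x_j$ satisfy
\[
L_jE_j=0,\qquad L_jE_j^+=T,\qquad L_jE_j^-=-1 .
\]
Put $\tilde\delta_jf=\hbar\delta_jf+f\delta_jW$, so that
$G\tilde\delta_jf=(\hbar\delta_j+x_{j+1}-x_{j+2})(Gf)$. Since
$[\delta_j(\cdot)]=0$, we can integrate by parts. For a polynomial $f$, and a
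formal series $g$ in the $x_j^{\pm1}$ that does not depend on $\xi$, this gives
\begin{equation}\label{eq:parts}
[gG\,\tilde\delta_jf]=[(L_{j+2}g-L_{j+1}g)\,Gf].
\end{equation}
By Lemma \ref{lem:flat},
$\hbar\partial_iG=G\{\phi_i,W\}=G(\tilde\delta_2\phi_{i1}-\tilde\delta_1\phi_{i2})$.
Applying \eqref{eq:parts} and $\sum_j\phi_{ij}=0$, we obtain
\begin{equation}\label{eq:deriv}
\hbar\,\partial_i[gG]=\sum_{j=0}^2[(L_jg)\,G\phi_{ij}].
\end{equation}
We also need
\[
Y=\sum_{l,a}u_{l,a}\chi_l\,Y_a(W),\qquad
Y_a(W)=\sum_{j=0}^a(-\hbar)^j\frac{W^{a-j}}{(a-j)!}.
\]
Since $\hbar Y_a'+Y_a=W^a/a!$, we have $\tilde\delta_jY=\delta_jU$. For
$\sigma\in\Sigma$ put $E_\sigma^+=\prod_{\mm_j\notin\sigma}E_j^+$. Let
$\Phi_\sigma$ be $1$, $\phi_{jj}$ or $\Phi$, according as $\sigma$ is $\{0\}$,
$\rho_j$ or two-dimensional.

\begin{proposition}\label{prop:stokes}
\[
[E_0E_1E_2\,G(0)]=\sum_{\sigma\in\Sigma}\Bigl(\frac T\hbar\Bigr)^{\dim\sigma}
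\int_\sigma[E_\sigma^+G\,\Phi_\sigma]
+\frac{T^2}\hbar\sum_{\dim\sigma=2}\int_\sigma[E_\sigma^+GY].
\]
\end{proposition}

\begin{proof}
Since $T^3=0$,
\[
E_0E_1E_2=E_0^+E_1^+E_2^++T\sum_{j=0}^2E_{j-1}^+E_j^-E_{j+1}.
\]
The first product gives the term $\sigma=\{0\}$. Take the summand
$g=E_0^+E_1^-E_2$. Only monomials of $G$ with $n_1>d\ge n_0$ contribute to $[gG]$,
so $[gG]$ vanishes far out on $\rho_1$, by Lemma \ref{lem:supp}. Integrating
\eqref{eq:deriv} along $\rho_1$ gives
\[
T[gG(0)]=\frac T\hbar\int_{\rho_1}[E_0^+E_2^+G\phi_{11}]
+\frac{T^2}\hbar\int_{\rho_1}[E_0^+E_2^-G\phi_{11}]
-\frac{T^2}\hbar\int_{\rho_1}[E_1^-E_2^+G\phi_{01}].
\]
Each integrand involves only monomials of $G\phi_{ij}$ with $n_1\ge d\ge n_0$, and
so has compact support on $\rho_1$. The first integral is the term $\sigma=\rho_1$.

Sum over cyclic permutations, and pair the second integral for $\rho_1$ with the
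third integral for $\rho_2$. With $f_j=[E_0^+E_2^-G\phi_{1j}]$, the pair is
\begin{equation}\label{eq:green}
\frac{T^2}\hbar\Bigl(\int_{\rho_1}f_1-\int_{\rho_2}f_2\Bigr)
=\frac{T^2}\hbar\int_{\sigma_{1,2}}(\partial_1f_2-\partial_2f_1).
\end{equation}
This is Green's theorem. It applies because $f_j$ involves only monomials of
$G\phi_{1j}$ with $n_1,n_2\ge d\ge n_0$, and so has compact support on
$\sigma_{1,2}$. By Lemmas \ref{lem:pde} and \ref{lem:flat},
\begin{align*}
\hbar\bigl(\partial_1(G\phi_{12})-\partial_2(G\phi_{11})\bigr)
&=G\bigl(-\hbar\delta_1D\phi+\phi_{12}\{\phi_1,W\}-\phi_{11}\{\phi_2,W\}\bigr)\\
&=G\bigl(\hbar\delta_1(\Phi+U)+\Phi\,\delta_1W\bigr)\\
&=G\,\tilde\delta_1(\Phi+\hbar Y).
\end{align*}
Finally $(L_0-L_2)(E_0^+E_2^-)=TE_2^-+E_0^+$. By \eqref{eq:parts} and $T^3=0$, the
expression \eqref{eq:green} equals
$T^2\hbar^{-2}\int_{\sigma_{1,2}}[E_0^+G(\Phi+\hbar Y)]$. These are the two terms
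for $\sigma_{1,2}$, and the other maximal cones follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
By Lemma \ref{lem:per}, the period is the sum over $d$ of $e^{y_1(d+T/\hbar)}$
times the expression in Proposition \ref{prop:stokes}. We match its two sums with
the two kinds of curves.

In the first sum let $c=\dim\sigma$. The factor $\Phi_\sigma$ enumerates unordered
collections of $c$ rigid types, with weight $\iota^2$. The factor $G$ adds
semirigid types other than the three unlabelled ones, each with weight
$\hbar^{-1}$. The factor $E_\sigma^+$ adds $n_j$ unlabelled ends in each direction
$\mm_j\notin\sigma$. By \eqref{eq:harm} their weight is
$\hbar^{-|n|}\sum_e\Mult_x^e\,(T/\hbar)^e$. The bracket selects total degree
$(d,d,d)$, which makes the star balanced at its root. By \eqref{eq:count}, each
such star through $A$, with $w$ members, contributes
\[
\sum_e\iota\,\Mult_x^e\prod_j\Mult(\tau_j)\;
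\frac{y_0^mu_{I,a}}{m!}\,\frac{T^{c+e}}{\hbar^{w+e}}.
\]
If $w\ge2$, attach the end $x$ at the root and put $i=c+e$, $\nu=w+e-2$. This
gives exactly the curves of kind (I), with their weights in \eqref{eq:Thetatrop}.
A balanced star with $w\le1$ is empty or is a single end $q_1$. These two give
$1+y_0/\hbar$.

In the second sum take $\sigma=\sigma_{1,2}$ and the term $u_{l,a}\chi_lY_a(W)$
of $Y$, which contributes only if $P_l\in\sigma$. Because of the factor $T^2$ we
may replace $E_0^+$ by $e^{x_0/\hbar}$. Put $X=x_1+x_2$ and $X'=W-X$, so that
$E_0^+G$ becomes $e^{X'/\hbar}$. The coefficient of
$\frac{X^n}{n!}\frac{(X')^b}{b!}$ in $e^{X'/\hbar}Y_a(X+X')$ is
\begin{equation}\label{eq:binom}
\hbar^{a-n-b}\sum_{j\ge0}(-1)^j\binom b{a-n-j}=\hbar^{a-n-b}\binom{b-1}{a-n},
\end{equation}
where binomial coefficients with negative lower entry are zero. By
\eqref{eq:count}, the integral
$u_{l,a}\int_\sigma\chi_l\bigl[\frac{X^n}{n!}\frac{(X')^b}{b!}\bigr]$ enumerates
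the stars of kind (II) at $P_l$ of degree $(d,d,d)$ with $n_\sigma=n$ and $w=n+b$,
weighted by $\Mult_x^0\prod_j\Mult(\tau_j)$. If $b\ge1$, put $\nu=w-a-1$. Then
\eqref{eq:binom} equals $\hbar^{-\nu-1}\binom{a+\nu-n_\sigma}{\nu}$, which
vanishes for $\nu<0$. After multiplying by $T^2/\hbar$ we obtain the curves of
kind (II) with their weights. If $b=0$, balancing forces $n=d=0$, and we obtain
the remaining term $T_2\,u_{l,a}(-\hbar)^a/\hbar$ of \eqref{eq:Thetatrop}.
\end{proof}

\section{Formal operations}\label{sec:formal}

We turn to classical invariants. Let
$\gamma=\sum_{i=0}^2\sum_{a=0}^Nt_{i,a}\psi^aT_i$, with $N$ as large as needed,
and put $\corr{\cdots}=\sum_{d,w\ge0}\langle\cdots,\gamma^w\rangle_{0,d}/w!$.
Unstable terms are zero, and for dimension reasons each monomial in $t$ occurs for
at most one $d$. In $H[[t]]((\hbar^{-1}))$ define
\begin{align*}
\Theta(\gamma)&=1+\frac1\hbar\,\gamma|_{\psi=-\hbar}
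+\frac1\hbar\sum_i\corr{\frac{T_{2-i}}{\hbar-\psi}}T_i,\\
Z_b(\gamma)&=\hbar\frac{\partial\Theta}{\partial t_{b,0}}
=T_b+\sum_i\corr{\frac{T_{2-i}}{\hbar-\psi},T_b}T_i\qquad(b=0,1,2).
\end{align*}
Note that $\Theta(\gamma)$ modulo $O(\hbar^{-2})$ determines $\gamma$. The matrix
$Z$ with columns $Z_b$ is $\mathrm{id}+O(\hbar^{-1})$, hence invertible.
Givental's function $J$ is the restriction of $Z_0$ to the locus where $t_{i,a}=0$
for all $a\ge1$.

Put $\op=\sum_{i}\sum_{a<N}t_{i,a+1}\,\partial/\partial t_{i,a}$. The fundamental
class axiom and the topological recursion relation (see \cite[Section 2.1]{Gr2})
read
\begin{align}
Z_0&=(1+\hbar\op)\Theta,\label{eq:string}\\
\hbar\frac{\partial Z_b}{\partial t_{i,a}}
&=\sum_{c=0}^2\corr{\psi^aT_i,T_b,T_{2-c}}Z_c.\label{eq:trr}
\end{align}
If $\gamma'$ is a combination of $T_0$ and the $\psi^aT_2$, then the divisor axiom
and $T_1T_2=0$ give
\begin{equation}\label{eq:divisor}
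Z_0(yT_1+\gamma')=e^{yT/\hbar}\Bigl(1+\sum_{d,w,i}\frac{e^{dy}}{w!}
\Bigl\langle\frac{T_{2-i}}{\hbar-\psi},T_0,(\gamma')^w\Bigr\rangle_{0,d}T_i\Bigr).
\end{equation}
We first recover Givental's formula for the small $J$-function \cite{Giv1}.

\begin{lemma}\label{lem:small}
$\Theta(yT_1)=\mathcal I(y)$.
\end{lemma}

\begin{proof}
At $\gamma=yT_1$ we have $\Theta=Z_0$ by \eqref{eq:string}. By
\eqref{eq:divisor}, $Z_0=\sum_de^{y(d+T/\hbar)}J_d$, with $J_d$ independent of $y$
and $J_0=1$. By dimension, and since one line passes through two points,
\eqref{eq:trr} says that $\hbar\partial_y$ sends $Z_0,Z_1,Z_2$ to
$Z_1,Z_2,e^yZ_0$. Hence $(T+d\hbar)^3J_d=J_{d-1}$, and $J_d=c_d^{\,3}$.
\end{proof}

\begin{lemma}\label{lem:span}
$\Theta$ lies in the $\CC[[t]][\hbar]$-span of $Z_0,Z_1,Z_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:string},
$\Theta=\sum_{j<r}(-\hbar\op)^jZ_0+(-\hbar\op)^r\Theta$ for every $r$. The sum
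over $j$ lies in the span, by \eqref{eq:trr}. Give $t_{i,a}$ weight $a$. As $\op$
raises weight by one, the last term has only monomials of weight at least $r$. So
the same is true of the coefficients of the negative powers of $\hbar$ in
$Z^{-1}\Theta$. Since $r$ is arbitrary, they vanish.
\end{proof}

\begin{proposition}\label{prop:cone}
Let $V\in R_k[y_0][x_0,x_1,x_2]$ be congruent to $y_0$ modulo $\mathfrak u$. Then
$\Per(e^{(\Wb+V)/\hbar})=\Theta(\gamma)$ for some $\gamma$, polynomial in $\psi$,
with coefficients in the maximal ideal of $R_k[[y_0,y_1]]$.
\end{proposition}

\begin{proof}
Let $\Lambda=R_k[s][[y_0,y_1,z_0-1,z_1-1,z_2-1]]$. It is complete for the ideal
$\mathfrak n$ generated by $\mathfrak u$, $y_0$, $y_1$ and the $z_j-1$. Put
\[
\Psi=\exp\bigl(sV(\hbar\partial_z)/\hbar\bigr)\,\mathcal I(y_1+\log z_0z_1z_2).
\]
This lies in $H\otimes\Lambda((\hbar^{-1}))$ because $V-y_0$ is nilpotent. By
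Lemma \ref{lem:per}, its value at $s=z_0=z_1=z_2=1$ is the period. Modulo
$\mathfrak n$ it is $\mathcal I(0)=1+O(\hbar^{-3})$. So there is a unique $\gamma$,
polynomial in $\psi$ and with coefficients in $\mathfrak n$, such that
\[
\mathcal E:=\Theta(\gamma)-\Psi=O(\hbar^{-2}).
\]
It suffices to show that $\mathcal E=0$.

The operator $\mathcal P=\hbar\partial_s-V(\hbar\partial_z)$ kills $\Psi$. By
\eqref{eq:trr} and the chain rule it preserves the $\Lambda[\hbar]$-span of the
$Z_b(\gamma)$. That span contains $\Theta(\gamma)$ by Lemma \ref{lem:span}. Hence
$Z(\gamma)^{-1}\mathcal P\mathcal E$ is polynomial in $\hbar$.

By Lemma \ref{lem:small}, $s$ divides $\mathcal E$. Suppose that $s^r$ does, with
$r\ge1$. Modulo $s^r$,
\[
Z(\gamma)^{-1}\mathcal P\mathcal E\equiv
Z(\gamma)^{-1}\hbar\partial_s\mathcal E=O(\hbar^{-1}).
\]
The left side is polynomial in $\hbar$, so both sides vanish modulo $s^r$. Thus
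$s^r$ divides $\partial_s\mathcal E$, and $s^{r+1}$ divides $\mathcal E$. By
induction $\mathcal E=0$.
\end{proof}

The last lemma is a case of the constitutive relations of Dijkgraaf and Witten
\cite{DW}. Put $K_i(\gamma)=\corr{T_i,T_0}$.

\begin{lemma}\label{lem:DW}
$Z_0(\gamma)=J(K_2T_0+K_1T_1+K_0T_2)$.
\end{lemma}

\begin{proof}
On the locus where $t_{i,a}=0$ for all $a\ge1$, equation \eqref{eq:string} gives
$K_{2-c}=t_{c,0}$. So $K_0,K_1,K_2$ and the $t_{i,a}$ with $a\ge1$ are formal
coordinates. By \eqref{eq:trr}, $\hbar\,dZ_0=\sum_cZ_c\,dK_{2-c}$. Thus in these
coordinates $Z_0$ depends only on the $K_i$, and it can be computed on that locus.
\end{proof}

\section{Mirror symmetry}\label{sec:mirror}

Put
\[
\gamma_{\mathrm{cl}}=y_0T_0+y_1T_1+\sum_{l,a}u_{l,a}\psi^aT_2 .
\]

\begin{theorem}\label{thm:corr}
For every general arrangement,
$\Per(e^{W(A)/\hbar})=\Theta_\trop=\Theta(\gamma_{\mathrm{cl}})$. For all
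$I,(a_l),d,m,\nu,i$,
\[
\langle(\psi^{a_l}P_l)_{l\in I},T_0^m,\psi^\nu S_i\rangle^\trop_{0,d}
=\langle(\psi^{a_l}T_2)_{l\in I},T_0^m,\psi^\nu T_{2-i}\rangle_{0,d}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:period} and Proposition \ref{prop:cone},
$\Theta_\trop=\Theta(\gamma)$ for some $\gamma$. By \eqref{eq:Thetatrop} and
$T\,T_2=0$,
\[
\Theta_\trop=1+\hbar^{-1}\gamma_{\mathrm{cl}}|_{\psi=-\hbar}+O(\hbar^{-2}).
\]
Hence $\gamma=\gamma_{\mathrm{cl}}$. Now set $y_1=0$ and compare the coefficients
of $u_{I,a}y_0^m\hbar^{-\nu-2}T_i/m!$. On both sides an invariant vanishes unless
$d$ satisfies \eqref{eq:dim}, so they agree for each $d$.
\end{proof}

As $k$ is arbitrary, this covers any number of points and any powers of $\psi$.
The three series compared in \cite{Ov} are
\[
\mathbb T=Z_0(\gamma_{\mathrm{cl}}),\qquad
\mathbb J=J\Bigl(\sum_iK_{2-i}(\gamma_{\mathrm{cl}})\,T_i\Bigr)
\]
and
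\[
\mathbb T_\trop=e^{y_1T/\hbar}\Bigl(1+\sum
\langle(\psi^{a_l}P_l)_{l\in I},T_0^{m+1},\psi^\nu S_i\rangle^\trop_{0,d}\,
\frac{e^{dy_1}y_0^mu_{I,a}}{m!\,\hbar^{\nu+1}}\,T_i\Bigr).
\]
(In \cite{Ov} the terms with $d=0$ are summed in closed form.) Let $\op$ act on
$R_k$ as the derivation $u_{l,a}\mapsto u_{l,a+1}$, where $u_{l,k}=0$, and let it
kill $y_0$, $y_1$ and the $x_j$.

\begin{theorem}\label{thm:mirror}
For every general arrangement,
\[
\Per\bigl((1+\op W(A))\,e^{W(A)/\hbar}\bigr)=\mathbb T_\trop=\mathbb T=\mathbb J .
\]
\end{theorem}

\begin{proof}
The left side is $(1+\hbar\op)\Per(e^{W(A)/\hbar})$. The substitution
$\gamma=\gamma_{\mathrm{cl}}$ intertwines the two derivations called $\op$, so
this is $\mathbb T$ by Theorem \ref{thm:corr} and \eqref{eq:string}. Theorem
\ref{thm:corr} and \eqref{eq:divisor} give $\mathbb T=\mathbb T_\trop$. Lemma
\ref{lem:DW} gives $\mathbb T=\mathbb J$.
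\end{proof}

In particular this period has the form
$T_0+\hbar^{-1}\sum_iK_{2-i}(\gamma_{\mathrm{cl}})T_i+O(\hbar^{-2})$. This is
Barannikov's normalization \cite[Section 1]{Gr1}, in which the flat coordinates
$\tilde y_i$ are by definition the coefficients of $\hbar^{-1}T_i$. The mirror map
is therefore $\tilde y_i\mapsto K_{2-i}(\gamma_{\mathrm{cl}})$, as in
\cite[Theorem 8.3]{Ov}.

\end{document}
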